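\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\setcounter{tocdepth}{1}
\title{Commutators of flat diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the abelianization of the group of diffeomorphisms generated by
vector fields that vanish to infinite order along an arbitrary closed set. On
every manifold this group is perfect, which extends a theorem of Sergeraert.
For volume preserving and for Hamiltonian diffeomorphisms of $\bR^n$, the
abelianization is a cohomology group of the complex of Schwartz forms on the
complement of the set. It follows that flat symplectic germs, and flat volume
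preserving germs, form uniformly perfect groups. We also give a planar domain
on which the Calabi invariant does not detect the commutator subgroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Building on Herman's work on the torus \cite{He73}, Thurston proved in
\cite{Th} that the identity component of the group of compactly supported
smooth diffeomorphisms of a manifold is perfect. For volume preserving
diffeomorphisms in dimension at least three, he showed that the flux is the
only obstruction to being a product of commutators (see \cite{Ba97}). Banyaga
showed in \cite{Ba78} that the Calabi invariant plays this role for Hamiltonian
diffeomorphisms. Applied to the complement of a closed set $Z$, these theorems
describe diffeomorphisms that equal the identity \emph{near} $Z$.

A diffeomorphism is \emph{flat} along $Z$ if it has the Taylor series of the
identity at each point of $Z$. Sergeraert proved in \cite{Se} that flat germs at
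a point of the line form a perfect group, and deduced that the Reeb foliation is
null-cobordant. Masson \cite{Mas} extended perfectness to the case where $Z$ is
the boundary of a manifold; see \cite{Fu,Ry} for related groups. Geometric
versions of Sternberg's theorem \cite{BLW} express flat symplectic or volume
preserving germs as commutators, but one of the two entries is hyperbolic, and
so is not flat. More recent work concerns commutators close to the identity: see
Haller, Rybicki and Teichmann \cite{HT,HRT}, Eynard-Bontemps and Militon
\cite{EM} in dimension one, and Edtmair \cite{Ed} in the Hamiltonian case.

In this paper we prove the flat versions of the three theorems of Thurston and
Banyaga, with no assumption on $Z$. To our knowledge the first was not known for
general closed sets, and the other two were not known even when $Z$ is a point.
Our results concern the first homology only.

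\medskip

{\bf Motivation.} Flat diffeomorphisms appear whenever supports are confined to
a closed set $K$, since being supported in $K$ is the same as being flat along
the closure of its complement. They also form the kernel of the passage to jets
along $Z$. When this kernel is perfect, every abelian invariant of the larger
group can be read from the jets. Finally, flatness at the point at infinity of
$\bR^n$ defines the group of Schwartz diffeomorphisms of Michor and Mumford
\cite{MM}.

\medskip

{\bf The basic ideas.} Let $U\subset\bR^n$ be a non-empty open set. A tensor
field is \emph{Schwartz on $U$} if its coefficients are Schwartz functions on
$\bR^n$ that are flat along $\bR^n\setminus U$. We write $H^k_{\cS}(U)$ for the
cohomology of the complex of such differential forms, with no closures taken.
Let $\Omega$ be the standard volume form and, for even $n$, let $\omega$ be the
standard symplectic form. Let $G(U)$ be the group of time-one maps of time
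dependent Schwartz vector fields $X_t$ on $U$, in one of three cases:
\begin{itemize}
\item[(D)] $n\geq1$ and $X_t$ is arbitrary. Set $A(U):=0$ and $\Phi:=0$.
\item[(V)] $n\geq3$ and $\dv X_t=0$. Set $A(U):=H^{n-1}_{\cS}(U)$ and
$\sigma(X_t):=i_{X_t}\Omega$.
\item[(H)] $n$ is even and $i_{X_t}\omega=d\beta_t$ with $\beta_t$ Schwartz on
$U$. Set $A(U):=H^n_{\cS}(U)$ and $\sigma(X_t):=\beta_t\Omega$.
\end{itemize}
In cases (V) and (H) we assign to the time-one map $g$ the class
$$\Phi(g):=\Big[\int_0^1\sigma(X_t)\,dt\Big]\in A(U).$$

A Whitney partition of unity cuts an element of $G(U)$ into pieces supported in
balls of radii $r_j\to0$. The pieces approach the identity faster than any power
of $r_j$. We must write them as products of boundedly many commutators whose
entries \emph{all} decay that fast. On the torus, Herman's theorem provides a
commutator with a fixed translation. A telescoping product trades this
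translation for a rapidly decaying one. To return from the torus to $\bR^n$ we
cut off the periodic solution outside a box, and count how the resulting
relation grows with the sides of the box.

\medskip

{\bf Main results.}
\begin{enumerate}
\item {\bf The abelianization} (Theorem \ref{main}). For every open
$U\subset\bR^n$, in each of the three cases, $\Phi$ induces an isomorphism
$$G(U)/[G(U),G(U)]\cong A(U).$$
\item {\bf Closed subsets of manifolds} (Theorem \ref{manifolds}). Let $Z$ be
any closed subset of a manifold. The time-one maps of compactly supported time
dependent vector fields that are flat along $Z$ form a perfect group.
\item {\bf Semi-algebraic sets} (Corollary \ref{tame}). For connected
semi-algebraic $U$, the abelianization is $H_c^{n-1}(U)$ in case (V) and $\bR$
in case (H).
\item {\bf Germs} (Corollary \ref{germs}). The groups of flat germs, of flat
volume preserving germs and of flat symplectic germs at $0\in\bR^n$ are
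uniformly perfect.
\item {\bf New invariants} (Example \ref{wild}). There is a bounded simply
connected $U\subset\bR^2$ for which the abelianization in case (H) is an
infinite dimensional vector space.
\end{enumerate}

{\bf Structure of this paper.} {\bf Section 2} collects the tools we use.
{\bf Section 3} contains the main argument, on sequences of diffeomorphisms that
converge rapidly to the identity. Result (1) is deduced in {\bf Section 4},
results (2)--(4) in {\bf Section 5}, and result (5) in {\bf Section 6}.
{\bf Appendix A} states a question that we leave open.

\medskip

{\bf Conventions and Notations.} All maps are $C^\infty$, and
$[a,b]:=aba^{-1}b^{-1}$. Isotopies are parametrized by $t\in[0,1]$, start at the
identity, and are multiplied pointwise in $t$. The norms $\|\cdot\|_{C^k}$
include derivatives in $t$. Translation by $v$ on $\bR^n$ or on
$\bT^n=\bR^n/\bZ^n$ is denoted $\tau_v$. For a ball $B$, the concentric ball
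with $\kappa$ times its radius is denoted $\kappa B$.

\section{Preliminaries}

\subsection{Schwartz families}
The function
$$\delta(x):=\min\{\operatorname{dist}(x,\bR^n\setminus U),\ (1+|x|)^{-1}\}$$
is $1$-Lipschitz, and the sets $\{\delta\geq\epsilon\}$, $\epsilon>0$, are
compact subsets of $U$. A smooth function on $U$ is Schwartz exactly when each
of its derivatives is $O(\delta^N)$ for all $N$. Necessity follows from
\cite[Definition 3.2 and Proposition 3.2.2]{Sh}. Conversely, these bounds make
the extension by zero smooth and flat along $\bR^n\setminus U$.

A \emph{Schwartz family} is a tensor field on $U$ that depends smoothly on
parameters in a compact cube, and satisfies the same bounds uniformly, together
with its derivatives in the parameters. Time dependent Schwartz fields are
always understood in this sense.

\subsubsection{Lemma}\label{flows}
Let $\phi_t$ be the isotopy of a Schwartz family $X_t$, possibly depending on
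further parameters. Then $\phi_t^{\pm1}-\id$ are Schwartz families, and
pull-back by $\phi_t^{\pm1}$ preserves Schwartz families. If $\alpha$ is a
Schwartz family of closed forms, then $(\phi_t^{\pm1})^*\alpha-\alpha$ is the
differential of a Schwartz family.

\medskip

Proof: Since $|X_t|\leq C\delta$, Gronwall's inequality gives
$e^{-C}\delta\leq\delta\circ\phi_t\leq e^C\delta$. All derivatives of $X$ are
bounded, hence so are all derivatives of positive order of $\phi^{\pm1}$. The
claim on pull-backs now follows from the chain rule. For $\phi_t$ the other
claims follow from
$$\phi_t-\id=\int_0^tX_s\circ\phi_s\,ds,\qquad
\phi_t^*\alpha-\alpha=d\int_0^t\phi_s^*\,i_{X_s}\alpha\,ds.$$
Finally, $\phi_t^{-1}$ is the isotopy of the Schwartz family $-\phi_t^*X_t$.
\qed

\subsubsection{Lemma (Whitney covers, cf. \cite[Section 1.4]{Ho})}\label{cover}
Let $\kappa\geq4$. There are balls $B_j$ covering $U$, with centers $c_j$ and
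radii $r_j=\delta(c_j)/4\kappa\to0$, and a partition of unity $\rho_j$ on $U$,
such that:
\begin{enumerate}
\item $3\kappa r_j\leq\delta\leq5\kappa r_j$ on $\kappa B_j$;
\item $\rho_j$ is supported in $2B_j$, and $\|\rho_j\|_{C^k}\leq C_kr_j^{-k}$;
\item the indices split into classes $J_1,\dots,J_\nu$, with
$\nu=\nu(n,\kappa)$, such that in each class the balls $\kappa B_j$ are disjoint.
\end{enumerate}

Proof: Take a maximal set of centers for which the balls $\frac14B_j$ are
disjoint. As $\delta$ is $1$-Lipschitz, (1) holds and the $B_j$ cover $U$. Only
finitely many radii exceed a given $\epsilon>0$. By (1) and a comparison of
volumes, each $\kappa B_j$ meets a bounded number of the others, and a greedy
coloring gives (3). For (2), rescale a fixed bump function to each $B_j$ and
divide by the sum. \qed

\subsection{Potentials}\label{potentials}
A \emph{potential} $\beta$ is a time dependent vector field in case (D),
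$(n-2)$-form in case (V), and function in case (H). It defines a vector field by
$X=\beta$, by $i_X\Omega=d\beta$, or by $i_X\omega=d\beta$ respectively, and
hence an isotopy $\phi^\beta$. Let $\phi$ and $\phi'$ have potentials $\beta$
and $\beta'$, and let $a$ be a diffeomorphism, preserving $\Omega$ in case (V)
and $\omega$ in case (H). Then
\begin{equation}\label{rules}
\phi\phi',\quad\phi^{-1}\phi',\quad a\phi a^{-1}\qquad\text{have potentials}\qquad
\beta+\phi_*\beta',\quad\phi^*(\beta'-\beta),\quad a_*\beta.
\end{equation}

We can also run $M$ isotopies one after another, each for time $1/M$, using a
fixed reparametrization that is constant near its endpoints. So a product of the
time-one maps of $\beta^1,\dots,\beta^M$ is the time-one map of a potential
$\beta$ with
\begin{equation}\label{concat}
\|\beta\|_{C^k}\leq C_kM^{k+1}\max_i\|\beta^i\|_{C^k}.
\end{equation}
Together with time reversal, this shows that $G(U)$ is a group.

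In case (H), a compactly supported potential is called \emph{balanced} if
$\int\beta_t\,\Omega=0$ for every $t$. In cases (D) and (V) every compactly
supported potential is called balanced.

\subsection{Theorem (Thurston, Banyaga \cite{Th,Ba78,Ba97})}\label{classical}
Let $W\subset\bR^n$ be open and connected. The time-one map of a balanced
potential with compact support in $W$ is a product of commutators of elements of
$G(W)$.

\subsection{Theorem (Herman \cite{He73}, \cite[Annexe]{He79}; see also
\cite{HT})}\label{herman}
Let $\gamma\in(0,1)^n$ be Diophantine. On a neighborhood of the identity in the
Fr\'echet manifold $\Diff(\bT^n)$ there is a smooth map
$g\mapsto(h,\lambda)\in\Diff(\bT^n)\times\bR^n$, sending $\id$ to $(\id,0)$,
such that $g=\tau_\lambda[h,\tau_\gamma]$.

\medskip

We fix such a $\gamma$. Its multiples are dense in $\bT^n$.

\section{Rapidly converging sequences of diffeomorphisms}

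\subsection{Definitions and first properties}
A \emph{scale} is a sequence $0<r_j<1$ tending to $0$. Fix a scale. A sequence
$f_j$ of time dependent tensor fields on $\bR^n$ or $\bT^n$ is \emph{negligible}
if $\|f_j\|_{C^k}=O(r_j^N)$ for all $k$ and $N$. We identify sequences that agree
for all large $j$, and we usually omit the index $j$.

By Gronwall's inequality and the chain rule, a sequence of isotopies $\phi$ has a
negligible vector field if and only if $\phi-\id$ is negligible. In that case
pull-back by $\phi^{\pm1}$ preserves negligibility.

An \emph{admissible potential} is a negligible sequence of potentials on $\bR^n$,
all supported in one compact set. The sequences of time-one maps of admissible
potentials form a group $\cN$. We write $[g]$ for the class of $g\in\cN$ in the
abelianization, which we write additively, and we set
$$\psi(\beta):=[\phi^\beta_1].$$

Commutators with small entries were used by Sergeraert \cite{Se} and Tsuboi
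\cite{Ts}. The next lemma produces them by a finite form of the repetition trick
familiar from \cite{Mat}.

\subsection{Lemma (affine invariance)}\label{affine}
Let $a_s$ be the flow of an affine vector field, preserving $\Omega$ in case (V)
and $\omega$ in case (H). Then $[a_1ga_1^{-1}]=[g]$ for all $g\in\cN$.

\medskip

Proof: Let $g=\phi^\beta_1$, with $\beta$ supported in a compact set $K$. For
large $j$ let $k_j$ be the largest $k\leq j$ with
$\|\beta_j\|_{C^k}\leq r_j^{k^2}$. Then $k_j\to\infty$. Set
$M_j:=\lceil r_j^{-k_j}\rceil$. The sequence $1/M$ is negligible, and so is
$M^l\beta$ for every $l$. Put $b:=a_{1/M}$ and
$$u:=g\cdot bgb^{-1}\cdot b^2gb^{-2}\cdots b^{M-1}gb^{1-M}.$$
The maps $b^i$, $0\leq i\leq M$, lie in a fixed compact set of affine maps, so
$u\in\cN$ by \eqref{concat}. Moreover,
$$bub^{-1}=g^{-1}\cdot u\cdot a_1ga_1^{-1}.$$
Let $\alpha$ be a time independent potential of the affine field, multiplied by
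a cutoff function that equals $1$ near $\bigcup_{0\leq s\leq2}a_s(K)$. The
potential $\alpha/M$ is admissible, and its time-one map $b'\in\cN$ agrees with
$b$ on the support of $u$. Hence $[bub^{-1}]=[b'ub'^{-1}]=[u]$, and the lemma
follows. \qed

\subsection{Lemma (locality)}\label{local}
There is a function $\psi_0$ of admissible potentials, which depends only on
their restriction to $[-1,1]^n$, such that $\psi_0(0)=0$ and
$$\psi(\beta)=\sum_{m\in\bZ^n}\psi_0(\tau_m^*\beta).$$

Proof: Let $\alpha,\beta,\beta'$ be admissible, with $\beta$ and $\beta'$
supported in disjoint compact sets. By \eqref{rules},
$(\phi^\alpha)^{-1}\phi^{\alpha+\beta+\beta'}$ has the potential
$(\phi^\alpha)^*\beta+(\phi^\alpha)^*\beta'$. For large $j$ the two summands are
still supported in disjoint compact sets independent of $t$. The isotopy of the
sum is then the product of their isotopies, and so
\begin{equation}\label{additive}
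\psi(\alpha+\beta'+\beta)-\psi(\alpha+\beta')=\psi(\alpha+\beta)-\psi(\alpha).
\end{equation}
Choose $\theta$ supported in $[-\frac34,\frac34]^n$ whose translates
$\theta_m(x)=\theta(x-m)$ form a partition of unity. Order $\bZ^n$
lexicographically, and set
$$\psi_m(\beta):=\psi\Big(\sum_{m'\leq m}\theta_{m'}\beta\Big)
-\psi\Big(\sum_{m'<m}\theta_{m'}\beta\Big).$$
Only finitely many $\theta_m\beta$ are non-zero, so the $\psi_m(\beta)$ add up
to $\psi(\beta)$. The order is translation invariant, so
$\psi_m(\beta)=\psi_0(\tau_m^*\beta)$ by Lemma \ref{affine}. By
\eqref{additive}, changing $\beta$ outside $[-1,1]^n$ does not change
$\psi_0(\beta)$. \qed

\medskip

Let $B:=\{|x|\leq1/10\}$. For a potential $\beta$ supported in $2B$, let
$\tilde\beta:=\sum_{m\in\bZ^n}(\tau_m)_*\beta$ be its periodization.

\subsection{Lemma (the periodic solution)}\label{periodic}
Let $\beta$ be admissible and supported in $B$. There is a negligible
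$\bZ^n$-periodic potential $\eta$, with isotopy $h$, such that
$$\phi^{\tilde\beta}_t=[h_t,\tau_\gamma]\quad\text{for all }t.$$
In case (D) this holds after replacing $\beta$ by an admissible potential that is
supported in $2B$ and has the same value of $\psi$.

\medskip

Proof: Regard $g_t:=\phi^\beta_t$ as an isotopy of $\bT^n$. Near the identity we
identify a diffeomorphism $f$ of $\bT^n$ with the periodic function $f-\id$.

We first claim the following. Let $\Psi$ be a smooth map from a neighborhood of
$\id$ in $\Diff(\bT^n)$ to $C^\infty(\bT^n,\bR^n)$, with $\Psi(\id)=0$. If
$g_t-\id$ is negligible, then so is $\Psi(g_t)$. Otherwise there are $k$ and $N$
such that $r_j^{-N}\|\Psi(g_j)\|_{C^k}\to\infty$ along a subsequence. We may
assume that along it each radius is less than a quarter of the previous one.
Take $0\leq\theta\leq1$ supported in $(\frac12,2)$ with $\theta(1)=1$. Summing
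over a tail of the subsequence, set
$$f_{s,t}:=\id+\sum_j\theta(s/r_j)\,(g_{j,t}-\id).$$
This family is smooth in $(s,t,x)$ by negligibility, and lies in the domain of
$\Psi$. So $\Psi(f_{s,t})$ is smooth and vanishes for $s\leq0$. Its derivatives
are therefore $O(s^N)$, and taking $s=r_j$ gives a contradiction.

\emph{Case (D).} Take a function $\theta$ supported in $B$ with integral $1$.
For small $\mu\in\bR^n$ set $v_\mu:=\id+\theta\mu$ and $k_\mu:=[D,v_\mu]$, where
$D(x)=2x$. Then $k_\mu$ is supported in $2B$. Differentiating the equation in
Theorem \ref{herman} shows that the differential of $\lambda$ at $\id$ sends a
vector field to its mean. So the differential of $\mu\mapsto\lambda(k_\mu)$ at
$0$ is multiplication by
$$\int\big(2\theta(x/2)-\theta(x)\big)\,dx=2^{n+1}-1\neq0.$$
The implicit function theorem in $\bR^n$, with $f$ as a parameter, gives a smooth
function $\mu(f)$ near $\id$ with $\mu(\id)=0$ and $\lambda(fk_{\mu(f)})=0$. By
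the claim $\mu(g_t)$ is negligible. Replace $g_t$ by $g_tk_{\mu(g_t)}$. By Lemma
\ref{affine} this does not change $[g_1]$. Now $g_t=[h_t,\tau_\gamma]$, and
$h_t-\id$ is negligible by the claim. Let $\eta$ be the vector field of $h$.

\emph{Cases (V) and (H).} Let $\varpi$ be $\Omega$ or $\omega$. Write
$g_t=\tau_{\lambda_t}[h_t,\tau_\gamma]$, where $h_t-\id$ is negligible. We argue
as in \cite{Ba78,Ba97}. The map $h_t\tau_\gamma h_t^{-1}$ preserves $\varpi$, so
$h_t^*\varpi$ is $\tau_\gamma$-invariant and has constant coefficients. It is
cohomologous to $\varpi$, hence equal to it.

For $\varpi$-preserving isotopies of $\bT^n$, the cohomology class of
$i_{X_t}\varpi$ is additive under products and invariant under conjugation by
translations. It vanishes for $g$ and for $[h,\tau_\gamma]$. Hence
$\dot\lambda_t=0$, and $\lambda_t=0$. Replace $h_t$ by $h_t\tau_{-v(t)}$, where
$v(0)=0$ and $\dot v$ is the mean of the vector field of $h$. The commutator is
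unchanged, and now $i_{X_t}\varpi$ is exact for the vector field $X_t$ of $h$.
Hodge theory gives a continuous linear choice of primitives, and so a negligible
potential $\eta$.

In all cases the equality of isotopies lifts from $\bT^n$ to $\bR^n$. \qed

\subsection{Proposition}\label{key}
If $\beta$ is admissible, balanced and supported in $B$, then $\psi(\beta)=0$.

\medskip

Proof: Take $\beta,\eta,h$ as in Lemma \ref{periodic}. Fix a smooth $\chi$ with
$\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For a tuple
$L=(L_1,\dots,L_n)$ of large integers, independent of $j$, set
$$\chi_L(x):=\prod_{i=1}^n\chi(x_i)\chi(L_i-x_i),\qquad
\beta^L:=\sum_{1\leq m_i\leq L_i}(\tau_m)_*\beta.$$
Let $g^L$ and $h^L$ be the isotopies of $\beta^L$ and $\chi_L\eta$. By
\eqref{rules}, the isotopy $(g^L)^{-1}[h^L,\tau_\gamma]$ has the admissible
potential
$$f^L:=(g^L)^*\Big(\chi_L\eta-\big(h^L\tau_\gamma(h^L)^{-1}\big)_*(\chi_L\eta)
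-\beta^L\Big).$$
The isotopy $g^L$ is a product of $L_1\cdots L_n$ translates of $\phi^\beta$, so
Lemma \ref{affine} gives
\begin{equation}\label{volume}
\psi(f^L)=-L_1\cdots L_n\,\psi(\beta).
\end{equation}

\emph{Step 1: a potential that vanishes deep inside the box.} Here ``deep inside''
means in $\prod_i[0,L_i]$, at a distance from its boundary greater than a
constant independent of $L$ and $j$. There $f^L$ agrees with the negligible
periodic potential
$$f:=(\phi^{\tilde\beta})^*\big(\eta-(h\tau_\gamma h^{-1})_*\eta-\tilde\beta\big),$$
whose isotopy is trivial by Lemma \ref{periodic}. In case (D) this means $f=0$.
In case (H) it means that $f_t$ is constant. The mean of $f_t$ is zero, because
$\beta$ is balanced and all the maps involved preserve volume, so again $f=0$. In
these two cases set $e^L:=f^L$.

In case (V) the form $f_t$ is closed. By Hodge theory
$f_t=\sum_Ic_I(t)\,dx_I+d\zeta_t$, where $|I|=n-2$, the $c_I$ are negligible,
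and $\zeta$ is negligible and periodic. Let $C_I^L$ be the isotopy of
$c_I(t)\chi_L\,dx_I$. Its time-one map is $w^2$, where $w\in\cN$ is the flow of
the potential $\chi_L\,dx_I$ at time $\frac12\int_0^1c_I$. As $n\geq3$, we can
choose $i\in I$ and $i'\notin I$. The half-turn
$$(x_i,x_{i'})\mapsto(L_i-x_i,\ L_{i'}-x_{i'})$$
changes the sign of $\chi_L\,dx_I$, so it conjugates $w$ to $w^{-1}$. Thus
$[w^2]=0$ by Lemma \ref{affine}. Let $C^L$ be the product of the $C^L_I$ in a
fixed order, and let $c^L$ be its potential given by \eqref{rules}. Deep inside
the box every $C_I^L$ is the identity, so $c^L=\sum_Ic_I\,dx_I$ there. Set
$$e^L:=(C^L)^*\big(f^L-d(\chi_L\zeta)-c^L\big).$$
This is a potential of $(C^L)^{-1}\phi^{f^L}$.

In all three cases $e^L$ is admissible, vanishes deep inside the box, and
satisfies $\psi(e^L)=\psi(f^L)$.

\emph{Step 2: counting.} The potential $e^L$ is built from $\chi_L$, $\beta^L$
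and periodic data in a fixed number of steps. Each step is a local operation, a
translation by $\pm\gamma$, or a pull-back by an isotopy that moves points by
less than $1$ for large $j$. So there is an integer $p$, independent of $L$, such
that the restriction of $\tau_m^*e^L$ to $[-1,1]^n$ is determined by the
restrictions of $\tau_m^*\chi_L$ and $\tau_m^*\beta^L$ to $[2-p,p-2]^n$.

Let all $L_i\geq\ell:=2p+2$. If some $m_i$ lies outside $[-p,L_i+p]$, the
restriction is zero. Otherwise define the \emph{type} of $m$ by recording, for
each $i$, one of the following:
\begin{itemize}
\item ``left'' and the number $m_i$, if $|m_i|\leq p$;
\item ``right'' and the number $m_i-L_i$, if $|m_i-L_i|\leq p$;
\item ``middle'', if $p<m_i<L_i-p$.
\end{itemize}
Then $\psi_0(\tau_m^*e^L)$ depends only on the type of $m$, and not otherwise on
$m$ or $L$. By Step 1 it vanishes when all coordinates are middle. A type whose
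set of middle coordinates is $S$ occurs $\prod_{i\in S}(L_i-2p-1)$ times. Lemma
\ref{local} and \eqref{volume} now give
$$-L_1\cdots L_n\,\psi(\beta)=\sum_{S\subsetneq\{1,\dots,n\}}
\Big(\prod_{i\in S}(L_i-2p-1)\Big)\,z_S,$$
with classes $z_S$ that do not depend on $L$. Sum this over
$L\in\{\ell,\ell+1\}^n$ with the signs $(-1)^{L_1+\dots+L_n}$. Each term on the
right is independent of some $L_i$, so it cancels. The left side gives
$\pm\psi(\beta)$. \qed

\subsection{Corollary}\label{uniform}
There is an integer $R=R(n)$ with the following property. For every scale, and
every balanced admissible $\beta$ supported in $B$, the element $\phi^\beta_1$ is
a product of $R$ commutators of time-one maps of admissible potentials supported
in $\{|x|<R\}$.

\medskip

Proof: Suppose that each $R\geq1$ has a counterexample. Dropping finitely many
terms from the $R$-th one, we may assume that all its terms satisfy
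$r_j\leq1/R$ and $\|\beta_j\|_{C^R}\leq r_j^R$. The disjoint union of these
sequences is then a scale together with a balanced admissible potential. By
Proposition \ref{key} its time-one map is a product of finitely many commutators
in $\cN$. The potentials of the entries are supported in one ball. Restricting to
the $R$-th sequence, for large $R$, gives a contradiction. \qed

\section{The case of arbitrary open subsets of $\bR^n$}

\subsection{Lemma}\label{phi}
$\Phi:G(U)\to A(U)$ is a well defined surjective homomorphism.

\medskip

Proof: Only cases (V) and (H) need a proof. Let $\varpi$ be $\Omega$ or $\omega$,
of degree $k$. Set $E:=\frac1k\sum_ix_i\partial_i$ and $\vartheta:=i_E\varpi$, so
that $d\vartheta=\varpi$. Let $g=\phi_1$, where $\phi$ is the isotopy of $X_t$.
Then
$$g^*\vartheta-\vartheta=\int_0^1\phi_t^*\big(i_{X_t}\varpi+d\,i_{X_t}\vartheta\big)\,dt.$$
In case (V), Lemma \ref{flows} shows that $\Phi(g)=[g^*\vartheta-\vartheta]$,
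which depends only on $g$.

In case (H) we get $g^*\vartheta-\vartheta=df$, where
$f=\int_0^1\phi_t^*(\beta_t+\vartheta(X_t))\,dt$. A Schwartz function is
determined by its differential, so $f$ depends only on $g$. We have
$$\vartheta(X_t)=-d\beta_t(E)=\tfrac n2\beta_t-\dv(\beta_tE).$$
Hence $[f\Omega]=(1+\frac n2)\Phi(g)$ by Lemma \ref{flows}.

Concatenation shows that $\Phi$ is a homomorphism, and time independent fields
show that it is onto. \qed

\subsection{Lemma}\label{exact}
Every $g\in\ker\Phi$ is the time-one map of a Schwartz family of potentials
$\beta$. In case (H) one may take $\beta=\dv Y$ for a Schwartz family $Y$.

\medskip

Proof: In case (D) there is nothing to prove. In the other cases we write
$\equiv$ for equality modulo differentials of Schwartz families. We need an
isotopy ending at $g$ whose vector field satisfies $\sigma\equiv0$.

Let $g=\phi_1$, where $\phi$ is the isotopy of $X_t$. Set
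$$W_t:=\int_0^tX_s\,ds-t\int_0^1X_s\,ds.$$
Since $\Phi(g)=0$, we have $\sigma(\dot W_t)\equiv\sigma(X_t)$. For each fixed
$t$ let $\exp(sW_t)$ be the flow of $W_t$, and put $\xi_t:=\exp(W_t)$. Then
$\xi_0=\xi_1=\id$. By variation of constants, the vector field of the isotopy
$\xi$ is
$$V_t=\int_0^1\exp(sW_t)_*\dot W_t\,ds.$$
By Lemma \ref{flows} this is a Schwartz family, of the kind allowed in the case at
hand, and $\sigma(V_t)\equiv\sigma(\dot W_t)$. The isotopy $\xi^{-1}\phi$ ends at
$g$, and its vector field satisfies
$$\sigma\big(\xi_t^*(X_t-V_t)\big)=\xi_t^*\big(\sigma(X_t)-\sigma(V_t)\big)\equiv0.$$
\qed

\subsection{Theorem}\label{main}
Let $U\subset\bR^n$ be open. In each of the cases (D), (V) and (H), $\Phi$
induces an isomorphism $G(U)/[G(U),G(U)]\cong A(U)$. Moreover, there is $N=N(n)$
such that every element of $\ker\Phi$ is the product of $N$ commutators in $G(U)$
and one element with compact support in $U$.

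\medskip

Proof: By Lemma \ref{phi} it remains to decompose an element $g\in\ker\Phi$. Take
$\beta$ and $Y$ from Lemma \ref{exact}, $R$ from Corollary \ref{uniform}, and the
cover of Lemma \ref{cover} with $\kappa=30R$. Set $\beta_j:=\rho_j\beta$ in cases
(D) and (V), and $\beta_j:=\dv(\rho_jY)$ in case (H). These potentials are
balanced, they are supported in $2B_j$, and their sum is $\beta$. Also
$\|\beta_j\|_{C^k}=O(r_j^l)$ for all $k$ and $l$.

For $0\leq a\leq\nu$ let $\phi^{(a)}$ be the isotopy of the Schwartz family
$\sum_{j\in J_1\cup\dots\cup J_a}\beta_j$. Then $g=g_1\cdots g_\nu$, where $g_a$ is
the time-one map of $(\phi^{(a-1)})^{-1}\phi^{(a)}$. Fix $a$. By \eqref{rules}
this isotopy has the potential
$$\sum_{j\in J_a}\beta'_j,\qquad\beta'_j:=(\phi^{(a-1)})^*\beta_j.$$
Each $\beta'_j$ is balanced and has compact support in a single component of $U$.
By Lemma \ref{flows} the $\beta'_j$ satisfy the same bounds as the $\beta_j$, and
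$\beta'_j$ is supported in $3B_j$ for all $j$ outside a finite set $F_0$.

The homothety $S_j(x):=c_j+30r_jx$ carries $B$ to the closure of $3B_j$.
Conjugating an isotopy by $S_j^{\pm1}$ transports its potential, up to a factor
that is a fixed power of $30r_j$. So the potentials of
$S_j^{-1}\phi^{\beta'_j}S_j$, for $j\in J_a\setminus F_0$, form a balanced
admissible potential supported in $B$, for the scale $(r_j)$. We apply Corollary
\ref{uniform} and conjugate back. For all $j\in J_a$ outside a finite set
$F\supset F_0$ we obtain
$$\phi_1^{\beta'_j}=[u_{1,j},v_{1,j}]\cdots[u_{R,j},v_{R,j}].$$
The entries are time-one maps of potentials supported in $\kappa B_j$, with
$C^k$ norms $O(r_j^l)$ for all $k$ and $l$. (If $J_a$ is finite, take $F=J_a$.)
Enlarge $F$ so that the closed balls $3B_j$, $j\in J_a\setminus F$, miss the
supports of the $\beta'_i$, $i\in F_0$, at all times.

Then $g_a=g'_ag''_a$, where $g'_a$ and $g''_a$ are the time-one maps of
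$\sum_{j\in F}\beta'_j$ and of $\sum_{j\in J_a\setminus F}\beta'_j$, since these two
potentials have disjoint supports. The map $g'_a$ has compact support in $U$. It
lies in $[G(U),G(U)]$ by Theorem \ref{classical}, applied to finitely many
components of $U$.

Fix $i$ and add up the potentials of the $u_{i,j}$ over $j\in J_a\setminus F$. By
Lemma \ref{cover}(1,3) the sum is a Schwartz family. Its time-one map
$u_i\in G(U)$ equals $u_{i,j}$ on each of these balls $\kappa B_j$, and is the
identity elsewhere. Define $v_i$ in the same way. Then
$g''_a=[u_1,v_1]\cdots[u_R,v_R]$.

Thus $g\in[G(U),G(U)]$. The elements with compact support in $U$ form a normal
subgroup, so the last assertion holds with $N=\nu R$. \qed

\section{Manifolds, semi-algebraic sets and germs}

For a closed subset $Z$ of a manifold $M$, let $G(M;Z)$ be the group of time-one
maps of compactly supported time dependent vector fields on $M$ that are flat
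along $Z$.

\subsection{Theorem}\label{manifolds}
The group $G(M;Z)$ is perfect. In particular, for every compact $K\subset M$, the
endpoints of isotopies supported in $K$ form a perfect group.

\medskip

Proof: Let $X_t$ be such a vector field. Write $X=\sum_{a=1}^q\rho_aX$, where
each $\rho_a$ is supported in the unit ball of a chart $\bR^n\subset M$. Let
$\phi^{(a)}$ be the isotopy of $(\rho_1+\dots+\rho_a)X$. Then
$(\phi^{(a-1)})^{-1}\phi^{(a)}$ has the vector field $(\phi^{(a-1)})^*(\rho_aX)$,
which is flat along $Z$. After subdividing the time interval, we may assume that
it is supported in $\{|x|<2\}$ in the $a$-th chart. It is then a Schwartz family
on $U_a:=\{|x|<3\}\setminus Z$. Extension by the identity embeds the group
$G(U_a)$ of case (D) in $G(M;Z)$. So $G(M;Z)$ is generated by subgroups that are
perfect by Theorem \ref{main}. For the last claim take
$Z=\overline{M\setminus K}$. \qed

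\subsection{Corollary}\label{tame}
Let $U\subset\bR^n$ be open, connected and semi-algebraic. In case (V) the
abelianization of $G(U)$ is $H^{n-1}_c(U)$. In case (H) the commutator subgroup
is the kernel of the Calabi invariant $\int_0^1\!\int_U\beta_t\,\Omega\,dt$.

\medskip

Proof: By \cite[Theorem 5.4.1]{AG08} our Schwartz forms are those of the Nash
manifold $U$. By the de Rham theorem of \cite{AG10}, the inclusion of compactly
supported forms induces an isomorphism $H^*_c(U)\cong H^*_{\cS}(U)$. Now apply
Theorem \ref{main}. \qed

\subsection{Corollary}\label{germs}
Consider the group of germs of diffeomorphisms of $(\bR^n,0)$ that are flat at
$0$, or its subgroup preserving $\Omega$, or its subgroup preserving $\omega$. In
each of these groups every element is a product of $N(n)$ commutators.

\medskip

Proof: The volume preserving group is trivial for $n=1$ and is the symplectic
group for $n=2$. So we are in one of the cases (D), (V), (H). For a flat germ $g$
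set $g_t(x):=g(tx)/t$ and $g_0:=\id$. On a small ball this is a smooth isotopy,
which is flat at $0$ and preserves any constant form that $g$ preserves. Its
vector field is flat at $0$, and the radial homotopy formula gives a potential
that is flat at $0$. Cutting this potential off, we obtain an element of $G(U)$
with germ $g$, where $U=\bR^n\setminus\{0\}$.

In cases (D) and (V) this element lies in $\ker\Phi$. In case (H) we arrange this,
by Corollary \ref{tame}, by composing with an element that has compact support in
$U$. Such elements have trivial germ at $0$, so the claim follows from Theorem
\ref{main}. \qed

\section{A domain with narrow passages}

Corollary \ref{tame} fails for general open sets, so Schwartz cohomology cannot
be replaced by compactly supported cohomology in Theorem \ref{main}.

\subsection{Example}\label{wild}
Choose a continuous $w:(0,1)\to(0,1)$ with $w(x)\leq x$, such that for all
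$k\geq1$
$$w(2^{-k})=e^{-4^k},\qquad w\geq2^{-k-2}\ \text{ on }\
[5\cdot2^{-k-2},\,7\cdot2^{-k-2}].$$
The set $U:=\{(x,y):0<x<1,\ |y|<w(x)\}$ is bounded and simply connected. For a
Schwartz function $f$ on $U$ let $T_k(f)$ be its integral over $\{x<2^{-k}\}$. If
$f\,dx\wedge dy$ is the differential of a Schwartz form on $U$, then
$T_k(f)=O(e^{-4^k})$ by Stokes' theorem.

Let $\theta_k$ be a fixed bump function, rescaled to have integral $1$ and support
in the disc of radius $2^{-k-3}$ around $(3\cdot2^{-k-1},0)$. For $a>1$ the
function $f_a:=\sum_ke^{-k^a}\theta_k$ is Schwartz on $U$, and
$T_k(f_a)\sim e^{-(k+1)^a}$. In a non-trivial linear combination of the $f_a$ the
smallest exponent dominates, so $T_k$ of the combination is not $O(e^{-4^k})$.
Hence the classes of the $f_a$ in $H^2_{\cS}(U)$ are linearly independent.

By Theorem \ref{main}, the abelianization of $G(U)$ in case (H) is infinite
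dimensional. In particular, some elements with zero Calabi invariant are not
products of commutators in $G(U)$.

\appendix
\section{A question on higher homology}

Corollary \ref{germs} says that groups of flat germs have no first homology. The
proof of Lemma \ref{affine} multiplies overlapping conjugates of a single
diffeomorphism, and we know no substitute for this step for cycles of higher
degree. We have no result on the following.

\subsection{Question}
Is the group of flat germs of diffeomorphisms of $(\bR^n,0)$ acyclic as a
discrete group?

\end{document}
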